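\documentclass[10pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[letterpaper,margin=.8in]{geometry}
\newcommand{\ep}{\varepsilon}
\newcommand{\rr}{\mathbb R}
\newcommand{\cc}{\mathbb C}
\newcommand{\LL}{\mathbb L}
\newcommand{\OO}{\mathcal O}
\newcommand{\nn}{\mathbf n}
\newcommand{\ee}{\mathbf e}
\newcommand{\ke}{k_{\mathrm e}}
\let\Re\relax\let\Im\relax
\DeclareMathOperator{\Re}{Re}
\DeclareMathOperator{\Im}{Im}
\DeclareMathOperator{\sgn}{sgn}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lma}{Lemma}[section]
\numberwithin{equation}{section}

\title{\bf Wavenumber selection from parameter jumps to slow ramps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A jump of the Swift-Hohenberg parameter from $-\mu$ to $\mu$ confines the wavenumber of stripes to a band of width about $\mu/8$. We determine how this band closes when the jump is smoothed to a ramp $\mu\tanh(\gamma x)$. We prove one asymptotic formula for the strain-displacement relation whose relative error is small uniformly for $\sqrt\mu\le\gamma\le\infty$. It contains the theorem of Scheel and Weinburd as the case $\gamma=\infty$. For slow ramps it gives the center, the exponent and the nonzero prefactor of an exponentially small band. For general parameter profiles we also find all bounded, spectrally stable equilibria: they are the half-stripes on the nonincreasing part of the strain-displacement relation. The proofs use an exact amplitude equation and its continuation into the complex plane.
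\end{abstract}

\section{Introduction}

Picture a long convection cell whose floor is kept slightly above the critical temperature on the right and slightly below it on the left. Rolls fill the warm side, and the transition zone restricts their spacing even at a great distance. An abrupt transition leaves a narrow band of spacings, while a very gradual one appears to leave only a single spacing. A real apparatus lies between these extremes, so one would like to know how the band closes as the transition is smoothed out.

We answer this question near onset for the Swift-Hohenberg equation
\begin{equation}\label{SH}
u_t=-(1+\partial_x^2)^2u+m(x)u-u^3,\qquad u,x\in\rr,
\end{equation}
where $m$ is negative on the far left and tends to a small $\mu>0$ on the far right. The principal example is $m(x)=\mu\tanh(\gamma x)$, with $\gamma=\infty$ standing for $\mu\sgn x$.

For the jump, Scheel and Weinburd \cite{SW} constructed equilibria that connect $0$ to stripes of any phase $\theta$, with wavenumber
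\begin{equation}\label{old}
k=1+\frac{\mu}{16}\cos2\theta+\OO(\mu^{3/2}).
\end{equation}
The constant $1/16$ had appeared in formal work on sidewalls \cite{CDHS}. Monteiro and Yoshinaga \cite{MY} gave a functional-analytic existence proof for the same jump. Morrissey and Scheel \cite{MS} showed that the slope $k'(\theta)$ determines the parity of the number of unstable eigenvalues, up to an overall sign. The recent study \cite{DEFS} uses \eqref{old} as a boundary condition in a phase-diffusion model. Moving jumps and ramps select by a different mechanism; see \cite{GS,GKPR}.

The closest work on stationary ramps is formal. Infinitely slow ramps select one wavenumber, which in a gradient system minimizes the energy \cite{KBBC,PZ}. The idea that nonadiabatic effects leave a finite band, computable by matching, goes back to work such as \cite{Cross,Riecke}. The passage from jump to ramp along the family $\mu\tanh(\gamma x)$ was posed as a problem in \cite[\S4]{SW}, as was the stability of the solutions. We know of no earlier proof of the asymptotic width of the band for a smooth ramp.

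\subsubsection*{Strain-Displacement Relations}

Let $u_*(kx;k)$ be the small, even, periodic equilibrium for $m\equiv\mu$ that has its maximum at $0$. A \emph{half-stripe} is an equilibrium of \eqref{SH} with
\[
u(x)\to0\quad(x\to-\infty),\qquad u(x)-u_*(kx-\theta;k)\to0\quad(x\to\infty).
\]
The dependence of $k$ on $\theta$ is the \emph{strain-displacement relation} \cite{MS}. A bounded equilibrium is \emph{spectrally stable} if the self-adjoint operator $-(1+\partial_x^2)^2+m-3u^2$ on $L^2(\rr)$ has no positive spectrum.

Let $\mathcal E(k)$ be the mean of the energy density $\frac12(u+u_{xx})^2-\frac\mu2u^2+\frac14u^4$ on the stripe of wavenumber $k$. It has a unique minimizer $\ke=\ke(\mu)$ near $1$ (Lemma \ref{l:stripes}). This number does not depend on the ramp. It is also known as the zigzag boundary \cite{CH}.

We write the parameter on the slow scale,
\[
m(x)=\mu\,h(\ep x),\qquad \ep=\tfrac12\sqrt\mu .
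\]
Fix $b,K>0$ and $0<\eta\le\frac18\min(1,\sqrt b)$. A real profile $h$ is \emph{admissible} if it is absolutely continuous on each of $y<0$ and $y>0$, and
\begin{equation}\label{adm}
h(-\infty)=-b,\qquad h(\infty)=1,\qquad\int_{y\ne0}e^{4\eta|y|}\big(|h'|+|yh'|^2\big)\,dy\le K .
\end{equation}
The profile may jump at $0$ and may depend on $\mu$. Its \emph{front} $R$ is the unique bounded positive solution of the Ginzburg-Landau equation
\begin{equation}\label{GL}
R''+(h-R^2)R=0;
\end{equation}
see Lemma \ref{l:front}. The ramp $\mu\tanh(\gamma x)$ corresponds to
\begin{equation}\label{tanh}
h(y)=\tanh(y/\rho),\qquad\rho=\frac{\ep}{\gamma}=\frac{\sqrt\mu}{2\gamma}.
\end{equation}
For $0\le\rho\le\frac12$ these profiles are admissible with $b=1$, $\eta=\frac18$ and a common $K$. We will show that their fronts continue analytically up to the first pole of $h$, and we set
\[
\Gamma(\rho)=4R(i\pi\rho/2)^2,\qquad G(\gamma)=\frac{\pi/\gamma}{\sinh(\pi/\gamma)},\qquad G(\infty)=1 .
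\]

\subsubsection*{Main Result and Outline}

\begin{thm}\label{t:main}
There is $\mu_0>0$ such that for all $0<\mu\le\mu_0$ and all $\sqrt\mu\le\gamma\le\infty$, equation \eqref{SH} with $m=\mu\tanh(\gamma x)$ has a family of half-stripes $u(x;\theta)$, $\theta\in\rr/2\pi\mathbb Z$, with
\begin{equation}\label{law}
k(\theta)=\ke+\frac{\mu}{16}\,\frac{\pi/\gamma}{\sinh(\pi/\gamma)}
\left[\Re\big(\Gamma(\rho)e^{-2i\theta}\big)+\OO\Big(\mu^{1/2}+\frac{\mu^{3/4}}{\gamma}\Big)\right].
\end{equation}
The error bound holds in $C^2$ with respect to $\theta$, with a constant independent of $\mu$ and $\gamma$. The function $\Gamma$ is continuous and nowhere zero on $[0,\frac12]$, and $\Gamma(\rho)=1+\OO(\rho)$.
\end{thm}

The error in the bracket is $\OO(\mu^{1/4})$ over the whole range, although the factor in front of it falls to order $\sqrt\mu\,e^{-\pi/\sqrt\mu}$. The second theorem treats general profiles and shows that the family contains every stable equilibrium.

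\begin{thm}\label{t:gen}
Given $b,K,\eta$, there is $\mu_0>0$ such that the following hold for all $0<\mu\le\mu_0$ and all admissible $h$, with uniform error bounds.
\begin{enumerate}
\item[(i)] There is a family of half-stripes $u(x;\theta)=-u(x;\theta+\pi)$ with $k\in C^1$ and
\begin{equation}\label{genlaw}
k(\theta)=1+\frac{\mu}{16}\int_\rr\cos\Big(\frac{2y}\ep-2\theta\Big)\,2R^2dh(y)+\OO(\mu^{3/2}),\qquad\int_\rr2R^2dh=1 .
\end{equation}
For \eqref{tanh} with $\rho\le\frac12$, it is the family of Theorem \ref{t:main}.
\item[(ii)] The identity $\int_0^{2\pi}\mathcal E'(k(\theta))\,d\theta=0$ holds exactly. In particular $k$ takes the value $\ke$.
\item[(iii)] If $k'(\theta)\le0$, then $u(\cdot;\theta)$ is spectrally stable. If $k'(\theta)>0$, its positive spectrum is one simple eigenvalue $\lambda=4k'(\theta)^2(1+\OO(\sqrt\mu))$.
\item[(iv)] Every bounded, spectrally stable equilibrium of \eqref{SH} is one of the $u(\cdot;\theta)$.
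\end{enumerate}
\end{thm}

\begin{cor}
In the setting of Theorem \ref{t:main}, the wavenumbers of the bounded, spectrally stable equilibria fill an interval with endpoints
\[
\ke\pm\frac\mu{16}\,G(\gamma)\,|\Gamma(\rho)|\,\big(1+\OO(\mu^{1/4})\big).
\]
Each wavenumber in the interval belongs to exactly one stable pair $\pm u$.
\end{cor}

Indeed, by the $C^2$ bound in \eqref{law}, $k$ has one maximum, one minimum and no other critical point in each period $\pi$. Parts (iii) and (iv) then single out the decreasing arc.

Setting $\gamma=\infty$ recovers \eqref{old}. It was suggested in \cite[\S4]{SW} that the coefficient $1/16$ persists for steep ramps and that the asymptotics change at $\gamma\sim\sqrt\mu$. By \eqref{law} the coefficient changes at every finite $\gamma$, and the band is exponentially narrow as soon as $\gamma\ll1$. What changes at $\gamma\sim\sqrt\mu$ is the prefactor $\Gamma$. Part (iii) proves the stability criterion proposed in the same place.

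Section \ref{s:proof} proves Theorem \ref{t:gen}(i),(ii) and Theorem \ref{t:main}. Section \ref{s:stab} proves (iii) and (iv). Section \ref{s:disc} discusses consequences and limitations.

\section{Proof: Existence of Half-Stripes and the Width of the Band}\label{s:proof}

We rewrite the steady equation as a regular perturbation of the Ginzburg-Landau equation, and then solve it along lines in the complex plane. Obtaining exponentially small quantities from bounds in a complex strip is a classical idea in the theory of separatrix splitting \cite{HMS,BFGS}. Unless stated otherwise, constants depend only on $b,K,\eta$.

\subsection{An Exact Amplitude Equation}

With $u=\sqrt{4\mu/3}\,w$, equilibria solve $(1+\partial_x^2)^2w=\mu f$, where $f=h(\ep x)w-\frac43w^3$. Given $\kappa$ and $\theta$, put
\[
k=(1-\ep\kappa)^{-1},\qquad y=\ep kx,\qquad\phi=kx-\theta=y/\ep-\theta .
\]
The \emph{lift} of a real function $w$ is $A=e^{-i\phi}\big(w-\frac i2(w_{xxx}+3w_x)\big)$. We regard $A$ as a vector in $\rr^2$, with standard basis $\ee_1,\ee_2$, and write $J$ for multiplication by $i$. Let
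\[
\nn=(\cos\phi,-\sin\phi),\qquad D=\partial_y+\kappa J,\qquad M=(1-\ep\kappa)(1-2\ep\kappa+\ep J\partial_y).
\]

\begin{lma}\label{l:lift}
For real $f\in L^2_{\rm loc}$, the lift is a bijection from the solutions of $(1+\partial_x^2)^2w=\mu f$ onto the solutions of $D^2A+M(2f\nn)=0$. Its inverse is $w=\nn\cdot A$.
\end{lma}

\begin{proof}
We have $a:=Ae^{i\phi}=-\frac12(2+i\partial_x)(\partial_x+i)^2w$, so $(\partial_x-i)^2a=-\frac\mu2(2+i\partial_x)f$. Multiplication by $e^{-i\phi}/(\ep k)^2$ gives the equation for $A$. The lift is injective because $\Re a=w$, and both solution sets are four-dimensional affine spaces.
\end{proof}

The steady problem is therefore equivalent to
\begin{equation}\label{amp}
D^2A+MN(A,h_\kappa)=0,
\end{equation}
where $h_\kappa(y)=h(y/k)$ and
\begin{equation}\label{N}
N(A,h)=2\big(h\,\nn\cdot A-\tfrac43(\nn\cdot A)^3\big)\nn=(h-A\cdot A)A+h\Sigma A+\mathcal C(A).
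\end{equation}
The matrix $\Sigma=2\nn\nn^\top-1$ contains only the harmonics $e^{\pm2i\phi}$, and the cubic $\mathcal C$ contains only $e^{\pm2i\phi}$ and $e^{\pm4i\phi}$. These formulas extend holomorphically to $A\in\cc^2$ and to complex $\kappa,\theta,h$, with a bilinear dot product. From now on $i$ refers to this complexification.

\subsection{Stripes}

The following is the usual Lyapunov-Schmidt construction \cite{CE,Mielke}, in our variables.

\begin{lma}\label{l:stripes}
For small complex $\kappa,\ep,\nu$ and $|\Im\phi|\le1$, the following objects are holomorphic.
\begin{enumerate}
\item[(a)] The even stripe $w_*(\phi;\kappa)$ and its $\pi$-periodic lift $P=\alpha\ee_1+\OO(\ep^2)$, where $\alpha=\sqrt{1-\kappa^2}+\OO(|\ep\kappa|+|\ep|^2)$ and $P_\phi=\OO(\ep^2)$.
\item[(b)] A function $\Lambda(\nu)=\nu^2(1+\OO(|\kappa|+|\ep|))$, even in $\nu$, and a solution $v_\nu=e^{-\nu y}q(\phi;\nu)$, with $q$ periodic, of
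\[
(1+\partial_x^2)^2v=\mu(1-4w_*^2-\Lambda(\nu))v .
\]
Its lift is $e^{-\nu y}Q$, with $Q=\ee_2+\OO(|\kappa|+|\ep|)$ and $Q_\phi=\OO(\ep^2)$. At $\nu=0$ we have $q=\partial_\phi w_*$ and $k\,\partial_\nu q=-\partial_\kappa w_*$.
\end{enumerate}
For real parameters, $\mathcal E$ has a unique critical point $\ke$ in this range, $\mathcal E''\ge\mu/C$, and $|\mathcal E'''|\le C\mu/\ep$.
\end{lma}

\begin{proof}
Work with Fourier series that contain only odd harmonics, normed by $\sum j^4e^{2|j|}|c_j|$. Write $w_*=\alpha\cos\phi+\ep^2r$, where $r$ is even and has no first harmonic, and divide the equation by $\mu$. The first harmonic gives
\[
\tfrac14\kappa^2k^2(1+k)^2\alpha=\alpha-\alpha^3+\OO(\ep^2),
\]
and $(1+\partial_\phi^2)^2$ is invertible on the other harmonics. At $\kappa=\ep=0$, $\alpha=1$, the Jacobian in $(\alpha,r)$ is triangular and invertible. The implicit function theorem gives $w_*$.

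Similarly, write $q=-\alpha\sin\phi+c\cos\phi+\ep^2\tilde r$ and solve for $(\Lambda,c,\tilde r)$. At $\kappa=\ep=0$ the first harmonics give $\Lambda=\nu^2$ and $(\nu^2-2-\Lambda)c=0$, so the Jacobian is again invertible. Uniqueness gives $\Lambda(0)=0$, $q(\cdot;0)=\partial_\phi w_*$, $\Lambda(-\nu)=\Lambda(\nu)$ and $q(-\phi;-\nu)=-q(\phi;\nu)$. The estimates on the lifts follow because the symbol $-\frac12(2+is)(s+i)^2$ equals $2$ at $s=i$, equals $0$ at $s=-i$, and is critical at both points.

The functions $ky\,\partial_\phi w_*+\partial_\kappa w_*$ and $-y\,\partial_\phi w_*+\partial_\nu q|_{\nu=0}$ solve the linearized equation with $\Lambda=0$. Hence $\partial_\kappa w_*+k\partial_\nu q|_{\nu=0}$ is an even periodic solution. It vanishes by the invertibility used for $w_*$.

Finally, testing the stripe equation with $u_*$ gives $\mathcal E=-\frac14\langle u_*^4\rangle=-\frac{\mu^2}6\big((1-\kappa^2)^2+\OO(\ep)\big)$, holomorphically in $\kappa$. This yields the last statement.
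\end{proof}

\subsection{The $\ep=0$ Front}

Let $H^j_\omega$ have norm $\|(\cosh y)^\omega g\|_{H^j}$, and write $L^2_\omega=H^0_\omega$. Functions in $W^{1,\infty}+H^1$ are bounded multipliers on $H^{\pm1}_\omega$. Multiplication by an element of $H^{-1}$ is bounded from $H^1_\omega$ to $H^{-1}_\omega$, and it is compact by density of test functions. Integration by parts gives
\begin{equation}\label{osc}
\|e^{ijy/\ep}g\,1_{\pm y>0}\|_{H^{-1}_\omega}\le C\ep\|g\|_{H^1_\omega},\qquad j\in\mathbb Z\setminus\{0\}.
\end{equation}
Let $h_\infty=1_{y>0}-b\,1_{y<0}$. Given $h$ and its front $R$, define
\[
L_1=\partial_y^2+h-3R^2,\qquad L_2=\partial_y^2+h-R^2,\qquad L=\mathrm{diag}(L_1,L_2),\qquad\LL(W,\kappa)=LW+2\kappa R'\ee_2 .
\]

\begin{lma}\label{l:front}
Let $h$ be real and measurable with $|h-h_\infty|\le Ke^{-4\eta|y|}$. Then \eqref{GL} has a unique bounded positive solution. It is monotone with respect to $h$ and satisfies
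\begin{equation}\label{tail}
|R-1_{y>0}|+|R'|\le Ce^{-4\eta|y|}.
\end{equation}
Moreover $L\le0$ on $L^2$, and $\LL\colon H^1_\omega\times\cc\to H^{-1}_\omega$ has a uniformly bounded inverse for $\omega\in\{\eta/2,\eta\}$. For $h\equiv1$, the only bounded positive solution is $R\equiv1$.
\end{lma}

\begin{proof}
Where $h\ge\frac12$, the arches $a\cos\frac{y-y_1}2$, $|y-y_1|\le\pi$, are subsolutions for $0\le a\le\frac12$. The constant $\sqrt{1+K}$ is a supersolution. This gives existence.

Raising $a$ from $0$ shows that every positive solution satisfies $R\ge\frac12$ for $y\ge C$. There
\[
(R-1)''-R(R+1)(R-1)=(1-h)R,\qquad R(R+1)\ge\tfrac34>16\eta^2 .
\]
For $y\le-C$ we have $R''\ge\frac b2R$. The maximum principle gives \eqref{tail}, and also the statement for $h\equiv1$.

Let $\tilde R$ belong to $\tilde h\ge h$. On a maximal interval where $R>\tilde R$, the Wronskian $R'\tilde R-R\tilde R'$ is strictly increasing, yet it is nonnegative at the left end and nonpositive at the right end. So $R\le\tilde R$, which proves monotonicity and uniqueness.

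The identity $-\langle L_2\psi,\psi\rangle=\int R^2((\psi/R)')^2$ shows that $L\le0$ and that $L$ has no kernel in $H^1$. Since $L_2R=0$ and $\int2RR'=1$,
\begin{equation}\label{pair}
\langle\LL(W,\kappa),R\ee_2\rangle=\kappa .
\end{equation}
Thus $\LL$ is injective. Both $L_j$ tend to $\partial_y^2-b$ at $-\infty$, and they tend to $\partial_y^2-2$ and $\partial_y^2$ at $+\infty$. In the weighted spaces they are therefore Fredholm of index $0$ and $-1$, so $\LL$ has index $0$ and is invertible. The pairs $(h,R)$ form a compact set for the $H^{-1}_\eta\times H^1_\eta$ distance, and $\LL$ is continuous on this set. The bound on the inverse is therefore uniform.
\end{proof}

For admissible $h$ we have $d(R'^2+hR^2-\frac12R^4)=R^2dh$, and hence
\begin{equation}\label{mass}
\int2R^2dh=1 .
\end{equation}

\subsection{The Front in the Complex Plane}

In this subsection $h=\tanh(\cdot/\rho)$ with $0<\rho\le\frac12$. Its first poles are $\pm iS$, where $S=\pi\rho/2\le\pi/4$.

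\begin{lma}\label{l:cont}
The front extends holomorphically to $|\Im z|<S$ and continuously to the closed strip. For $z=y+is$ with $0\le s<S$,
\begin{equation}\label{Rbound}
|R(z)|\le1+2s^2,\qquad|R'(z)|\le C\Big(1+\rho\log_+\frac{\rho}{|z-iS|}\Big),
\end{equation}
and \eqref{tail} holds at $z$ if $|y|\ge1$. The function $\Gamma$ has the properties stated in Theorem \ref{t:main}.
\end{lma}

\begin{proof}
On the real line $0<R\le1$, and comparison with translates gives $R'\ge0$. The function $R'^2-\frac12(1-R^2)^2$ has derivative $2RR'(1-h)\ge0$ and vanishes at $+\infty$, so it is nonpositive. Hence $|R+isR'|\le1$ for $|s|\le S$.

Along a vertical segment, $r(s)=R(y+is)$ solves
\begin{equation}\label{volt}
r(s)=R(y)+isR'(y)+\int_0^s(s-t)\big(h(y+it)-r(t)^2\big)r(t)\,dt .
\end{equation}
For $t=s\tau$ we have $|h(y+it)|\le\max(1,\tan\frac{\pi\tau}2)$, and $(1-\tau)\tan\frac{\pi\tau}2\le\frac2\pi$. Suppose $|r(t)|\le1+2t^2$ on $[0,s]$, as is true for small $s$. Since $2s^2\le\frac54$, the integral in \eqref{volt} has modulus at most $s^2(I_1+I_2)$, where, with $\tau_0=1-\frac2\pi$,
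\begin{align*}
I_1&=\int_0^1\max(1-\tau,\tfrac2\pi)(1+\tfrac54\tau^2)\,d\tau=\tfrac{17}{6\pi}+\tfrac12\tau_0^2+\tfrac5{48}\tau_0^4<0.98,\\
I_2&=\int_0^1(1-\tau)(1+\tfrac54\tau^2)^3d\tau=\tfrac12+\tfrac5{16}+\tfrac5{32}+\tfrac{125}{3584}<1.01 .
\end{align*}
As $I_1+I_2<2$, the bound persists up to $s=S$. Thus $R$ continues along every vertical segment, and by reflection to the whole strip. Differentiating \eqref{volt} and using $|h(z)|\le C(1+\rho/|z-iS|)$ gives the bound on $R'$, and with it continuity up to the boundary. Gronwall's inequality on vertical segments gives \eqref{tail}.

Now take $y=0$, where $h(is)$ is purely imaginary, and suppose $r(S)=0$. Let $|r|$ be maximal at $s_0\in[0,S)$. Then $\Re(\bar rr')(s_0)=0$; this also holds if $s_0=0$, because $r'(0)$ is imaginary. Multiply $r''=(h-r^2)r$ by $\bar r$, integrate and take real parts. By \eqref{Rbound} there is no boundary term at $S$, so
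\[
\int_{s_0}^S|r'|^2\le|r(s_0)|^2\int_{s_0}^S|r|^2 .
\]
Poincar\'e's inequality forces $|r(s_0)|(S-s_0)\ge\pi/2$. But $(1+2s_0^2)(S-s_0)\le S\le\pi/4$. This contradiction shows $\Gamma\ne0$.

The data $R(0),R'(0)$ depend continuously on $\rho$ by uniqueness of the front. Since \eqref{volt} has a bounded kernel, so does $\Gamma$. Finally, \eqref{mass} gives $R(0)^2=\frac14+\OO(\rho)$, also for $\rho=0$, and \eqref{Rbound} gives $R(iS)=R(0)+\OO(\rho)$.
\end{proof}

We will use the shifted profiles
\begin{equation}\label{shift}
h_\kappa(y)=\tanh\frac{y+is}{k\rho},\qquad V_\kappa=h_\kappa-\sgn,\qquad\kappa\in\cc,\quad|\kappa|\le1 .
\end{equation}
If $0<d\le S\Re k-|s|$, then
\[
\widehat V_\kappa(\zeta):=\int V_\kappa e^{i\zeta y}dy=\frac{2i}{\zeta}\Big(\frac{kS\zeta\,e^{s\zeta}}{\sinh(kS\zeta)}-1\Big).
\]
In the region $|\Im Z|\le1+|\Re Z|$ one has $|Z/\sinh Z|\le C(1+|Z|)e^{-|\Re Z|}$. For small $\ep$ it follows that
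\begin{equation}\label{FT}
|\widehat V_\kappa(\xi\pm i\omega)|\le C\Big(\rho e^{-d|\xi|}+\frac1{1+|\xi|}\Big),\qquad\xi\in\rr,\quad\omega\in\{\eta,2\eta\}.
\end{equation}

\begin{lma}\label{l:lines}
The operator $\LL\colon H^1_\eta\times\cc\to H^{-1}_\eta$ formed from $(h,R)(\cdot+is)$ is invertible, with a bound uniform in $0<\rho\le\frac12$ and $|s|<S$.
\end{lma}

\begin{proof}
Take any sequence $(\rho_j,s_j)$. By \eqref{FT}, the functions $V_0$ are bounded in $H^{-3/4}_{2\eta}$, hence precompact in $H^{-1}_\eta$. By Lemma \ref{l:cont}, the functions $R'(\cdot+is_j)$ are dominated by a fixed element of $L^2_\eta$, and their derivatives are bounded away from $y=0$. So the pairs converge in $H^{-1}_\eta\times H^1_\eta$ along a subsequence. It suffices to show that the limiting operator is invertible. It is a compact perturbation of an operator from Lemma \ref{l:front}, so it has index $0$, and it satisfies \eqref{pair}. It remains to see that the limiting $L_1,L_2$ have no kernel in $H^1_\eta$.

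For either operator, take a fundamental system on the real axis with fixed Cauchy data at $0$. The linear version of \eqref{volt} extends it to the strip, locally bounded and with a logarithmic bound on the derivative. As above, its restrictions to $\Im z=s_j$ converge along a subsequence, in $H^1_{\rm loc}$, to solutions of the limiting equation. For $|y|\ge1$, Cauchy data at $y$ and at $y+is_j$ are uniformly comparable by Gronwall's inequality. The two limits are therefore independent, and by Lemma \ref{l:front} no nonzero combination lies in $H^1_\eta$.

There are no other solutions. Indeed, an equation $W''+g'W=0$ with $g\in L^2_{\rm loc}$ is a linear system for $(W,W'+gW)$ with locally integrable coefficients.
\end{proof}

\subsection{The $\ep>0$ Front}

We use a farfield-core ansatz as in \cite{MS}, with a heteroclinic as cutoff as in \cite{MY}. The size of the perturbation is measured by
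\[
[V]=\ep\|V\|_{L^2_\eta}+\sum_\pm\|e^{\pm2iy/\ep}V\|_{H^{-1}_\eta}.
\]

\begin{lma}\label{l:key}
Let $(h_0,R)$ be a pair from Lemma \ref{l:front} or Lemma \ref{l:lines}. Let $h_\kappa$, $|\kappa|\le\frac12$, be a family with
\begin{equation}\label{hyp}
\ep+[h_0-h_\infty]\le\delta,\qquad[h_\kappa-h_{\tilde\kappa}]+\|h_\kappa-h_{\tilde\kappa}\|_{H^{-1}_\eta}\le\delta|\kappa-\tilde\kappa| .
\end{equation}
Either take all quantities real, or take them complex with $|\Im\theta|\le1$. There are uniform $\delta_0,r_0>0$ such that, for $\delta\le\delta_0$, equation \eqref{amp} has exactly one solution
\[
A=RP(\phi;\kappa)+W,\qquad\|W\|_{H^1_\eta}+|\kappa|\le r_0 .
\]
It satisfies $\|W\|_{H^1_\eta}+|\kappa|\le C\delta$ and
\begin{equation}\label{mel}
\kappa=\int_\rr(h_0-1)R^2\sin2\phi\,dy+\OO(\delta^2).
\end{equation}
\end{lma}

\begin{proof}
Since $D^2P+MN(P,1)=0$, equation \eqref{amp} reads
\[
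F(W,\kappa):=D^2W+R''P+2R'DP+M\mathcal N+\ep(1-\ep\kappa)R'JN(P,1)=0,
\]
where $\mathcal N=N(RP+W,h_\kappa)-RN(P,1)$.

First replace $h_\kappa$ by $h_0$. Then $F$ is holomorphic from a fixed complex ball into $H^{-1}_\eta$. On this ball $R,P,W$ are uniformly bounded multipliers, and $P=\sqrt{1-\kappa^2}\,\ee_1+\OO(\ep)$ in $W^{1,\infty}$. The linear part of $\mathcal N$ is $(1+\Sigma)\big((h_0-1)RP+h_0W\big)$, and each cubic term contains a factor $W$ or $R^3-R$. By \eqref{osc} and \eqref{hyp}, the terms coming from $\Sigma$ and $\mathcal C$ are $\OO(\delta)$ in $H^{-1}_\eta$. Also $\ep\|\mathcal N\|_{L^2_\eta}\le C\delta$, which controls the derivative in $M$. Hence $F=F_0+\OO(\delta)$, where
\[
F_0=D^2A_0+(h_0-A_0\cdot A_0)A_0,\qquad A_0=\sqrt{1-\kappa^2}\,R\ee_1+W .
\]
The map $F_0$ is uniformly bounded, vanishes at the origin and has derivative $\LL$ there. By Cauchy's estimates, $F-\LL$ has Lipschitz constant $C(r+\delta)$ on a small ball of radius $r$. Restoring $h_\kappa$ adds $M\big((h_\kappa-h_0)(1+\Sigma)A\big)$, which vanishes at $\kappa=0$ and is $C\delta$-Lipschitz. The contraction principle gives a unique solution, and $(W,\kappa)=-\LL^{-1}F(0)+\OO(\delta^2)$. By \eqref{pair},
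\[
\kappa=-\langle F(0),R\ee_2\rangle+\OO(\delta^2).
\]

To evaluate the pairing, note that $\|R'\|_{H^1_\eta}\le C\delta/\ep$ by \eqref{GL}, and that $P=\ee_1+\OO(\ep^2)$ at $\kappa=0$. After an integration by parts, $R''P+2R'\partial_yP$ contributes $\OO(\ep\delta)$. Replacing $P$ by $\ee_1$ in the other terms also costs $\OO(\ep\delta)$. This leaves
\begin{align*}
\kappa={}&\int(h_0-1)R^2\sin2\phi-\tfrac83\int(R^4-R^2)\sin\phi\cos^3\phi-\ep\int RR'\big(2\cos^2\phi-\tfrac83\cos^4\phi\big)\\
&+\ep\int R'\big(2(h_0-1)R\cos^2\phi-\tfrac83(R^3-R)\cos^4\phi\big)+\OO(\delta^2).
\end{align*}
In the second and third terms the trigonometric factors have mean zero. Two integrations by parts, respectively one, show that these terms are $\OO(\ep\delta)$. The mean part of the fourth term is $\ep\int R'(h_0R-R^3)=-\ep\int R'R''=0$. Its oscillatory part is at most $C\ep\delta\|R'\|_{H^1}\le C\delta^2$. This proves \eqref{mel}.
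\end{proof}

\subsection{Proof of Theorem \ref{t:gen}, Parts (i) and (ii)}

\begin{proof}[Proof of (i)]
Take $h_\kappa(y)=h(y/k)$ with $\kappa$ real. By \eqref{adm}, $(\cosh y)^\eta(h-h_\infty)$ is bounded in $L^2\cap BV$, so $[h-h_\infty]\le C\ep$. The derivative $\partial_\kappa h_\kappa=-\ep yh'(y/k)$ is continuous in $\kappa$ and $\OO(\ep)$ in $L^2_\eta$. So Lemma \ref{l:key} applies with $\delta=C\ep$, and $(W,\kappa)$ is $C^1$ in $\theta$. It is $\pi$-periodic because $F$ is. Lemma \ref{l:lift} turns these solutions into half-stripes. Since $(h-1)RR'$ has bounded variation, two integrations by parts give
\[
\int(h-1)R^2\sin2\phi\,dy=\frac\ep2\int R^2\cos2\phi\,dh+\OO(\ep^2).
\]
Now \eqref{genlaw} follows from $k=1+\ep\kappa+\OO(\ep^4)$ and \eqref{mass}.
\end{proof}

Let $\chi(x)$ be a smooth step from $0$ to $1$. As functions of $y$,
\begin{equation}\label{decay}
u-\chi u_*(kx-\theta;k)\quad\text{and its $\theta$-derivative at fixed $x$ lie in $H^4_\omega$ for all }\omega<\eta .
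\end{equation}
This holds in $L^2_\omega$ by construction, and the differential equation supplies the four derivatives.

\begin{proof}[Proof of (ii)]
Fix $\mu$. Let $\mathcal F=\frac12u_{xx}^2-u_x^2+\frac12(1-m)u^2+\frac14u^4$, whose mean on a stripe is $\mathcal E(k)$. Let $X(\theta)=(2\pi n+\theta)/k(\theta)$ be the $n$-th crest of the limiting stripe. Since $u$ is an equilibrium,
\[
\frac d{d\theta}\int_{-\infty}^X\mathcal F\,dx=\Big(\mathcal FX'+u_{xx}u_{x\theta}-(u_{xxx}+2u_x)u_\theta\Big)\Big|_{x=X}.
\]
For the exact stripe, $u_x=u_{xxx}=0$ and $u_{x\theta}=-u_{xx}X'$ at $X$. By \eqref{decay}, the right side is $H(k)X'+o(1)$ as $n\to\infty$, uniformly in $\theta$, where $H(k)$ is the value of $\mathcal F-u_{xx}^2$ at a crest. The same computation on one period of the stripe gives $(\mathcal E/k)'=H\cdot(1/k)'$, that is, $H=\mathcal E-k\mathcal E'$. Therefore
\[
\frac d{d\theta}\Big(\int_{-\infty}^X\mathcal F\,dx-\mathcal E(k)X\Big)=-\mathcal E'(k)\,(kX)'+o(1)=-\mathcal E'(k)+o(1).
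\]
From $\theta=0$ to $\theta=2\pi$ the solution returns to itself and $X$ advances by one period. The expression in parentheses thus changes by $o(1)$. Integrate in $\theta$ and let $n\to\infty$.
\end{proof}

Let $\bar k$ be the mean of $k(\theta)$. Expanding $\mathcal E'$ at $\ke$ in (ii) and using Lemma \ref{l:stripes}, we obtain
\begin{equation}\label{center}
|\bar k-\ke|\le C\ep^{-1}(\max k-\min k)^2 .
\end{equation}

\subsection{Proof of Theorem \ref{t:main}}

\begin{proof}
Put $t=\ep+\rho\sqrt\ep$, which is comparable to the error in \eqref{law}. Note that $G(\gamma)$ is comparable to $(1+\gamma^{-1})e^{-\pi/\gamma}$. Define the entire function
\[
\mathcal M(\Theta)=\int_\rr(h-1)R^2\sin(2y/\ep-2\Theta)\,dy .
\]
Our first aim is the estimate
\begin{equation}\label{aim}
\|k-\bar k-\ep\mathcal M\|_{C^2(\rr)}\le C\ep^2G(\gamma)\,t .
\end{equation}

\emph{Step 1: shifted lines.} Suppose $\gamma\le\gamma_0$, a small constant, and define $\ell$ by $e^{-2\ell}=\gamma+\sqrt\ep=t/\rho$. For small $\gamma_0$ and $\ep$ we have $\ell\ge2$ and $\sigma:=\frac\pi{2\gamma}-\ell\ge1$. Consider \eqref{shift} with $|s|<\ep\sigma=S-\ell\ep$. Since $S|k-1|\le\ep$, the bound \eqref{FT} holds with $d=(\ell-1)\ep$. It gives $\ep\|V_\kappa\|_{L^2_{2\eta}}\le Ct$. Moreover,
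\[
\int\frac{(1+|\xi|)^{-2}\,d\xi}{1+(\xi-2/\ep)^2}\le C\ep^2,\qquad
\int\frac{e^{-2d|\xi|}\,d\xi}{1+(\xi-2/\ep)^2}\le C\Big(e^{-4\ell}+de^{-2\ell}+\frac{\ep^2}d\Big)\le C(e^{-4\ell}+\ep).
\]
The three terms come from the regions where $|\xi-2/\ep|$ is below $1/d$, between $1/d$ and $1/\ep$, and above $1/\ep$. Thus $[V_\kappa]\le Ct$ for $|\kappa|\le1$, and Cauchy's estimate gives $[\partial_\kappa h_\kappa]\le Ct$ for $|\kappa|\le\frac12$. Also $\partial_\kappa h_\kappa=-\ep k(y+is)\partial_yh_\kappa$ has $H^{-1}_\eta$ norm at most $C\ep(1+\|V_\kappa\|_{L^2_{2\eta}})\le Ct$. So Lemma \ref{l:key} applies with $\delta=Ct$. For real $\theta$ it yields a value $\kappa(\theta,s)$, which is $\pi$-periodic in $\theta$. At $s=0$ this is the real solution found above.

\emph{Step 2: holomorphy.} Fix $\ep,\rho,\theta,s$. Replace $h_\kappa$ by $h_\kappa(\cdot+\tau)$ for small $\tau=\tau_1+i\tau_2$, keeping the same $R$ in the ansatz. The implicit function theorem continues the solution holomorphically in $\tau$. Its translate $A(\cdot-\tau_1)$ solves the problem with parameters $(\theta+\tau_1/\ep,s+\tau_2)$, and for small $\tau$ it lies in the uniqueness ball of that problem. Hence $\kappa$, and with it $k$, is a holomorphic function of $\Theta=\theta+is/\ep$ in the strip $|\Im\Theta|<\sigma$.

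By Cauchy's theorem, the integral in \eqref{mel} equals $\mathcal M(\Theta)$. So $k-1-\ep\mathcal M$ is $\pi$-periodic and $\OO(\ep t^2)$ in the strip. Its coefficient of $e^{2ij\theta}$ is therefore $\OO(\ep t^2e^{-2|j|\sigma})$. Since
\[
\ep t^2e^{-2\sigma}=\ep t\rho\,e^{-\pi/\gamma}\le C\ep^2G(\gamma)\,t,
\]
summation over $j\ne0$ proves \eqref{aim} for $\gamma\le\gamma_0$.

For $\gamma\ge\gamma_0$, take $s=0$ and $|\Im\theta|\le1$. Now \eqref{FT} holds with $d=\rho$, so its right side is at most $C/(1+|\xi|)$; for $\gamma=\infty$ we have $V_\kappa=0$. As in Step 1, Lemma \ref{l:key} applies, with $\delta=C\ep$. The holomorphic function $k-1-\ep\mathcal M$ is then $\OO(\ep^3)$, and \eqref{aim} follows because $G$ is bounded below.

\emph{Step 3: the integral.} For real $\theta$ we have $\mathcal M=\Im(e^{-2i\theta}\mathcal I)$, where $\mathcal I=\int(h-1)R^2e^{2iy/\ep}dy$. Let $g=(h-1)(R^2-R(iS)^2)$. Integrating by parts and using $\int h'e^{2iy/\ep}dy=2G(\gamma)$, we find
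\[
\mathcal I=\frac{i\ep}4G(\gamma)\Gamma(\rho)-\frac{\ep^2}4\int g''e^{2iy/\ep}dy .
\]
Move the last integral to $\Im z=S-\min(\ep,\rho)$, where $|e^{2iz/\ep}|\le e^{2-\pi/\gamma}$. On the part of this line with $|z-iS|\le\rho$, equations \eqref{GL} and \eqref{Rbound} give
\[
|g''(z)|\le C\rho\,|z-iS|^{-2}(1+\rho|\log\ep|).
\]
The rest of the line contributes $\OO(1)$ to $\|g''\|_{L^1}$. Hence $\|g''\|_{L^1}\le C(1+\gamma^{-1})(1+\rho|\log\ep|)$, and
\[
\mathcal I=\frac{i\ep}4G(\gamma)\big(\Gamma(\rho)+\OO(t)\big).
\]
The case $\gamma=\infty$ follows by passing to the limit.

Since $\ep^2/4=\mu/16$, this and \eqref{aim} give \eqref{law} with $\bar k$ in place of $\ke$. By \eqref{center}, $|\bar k-\ke|\le C\ep^3G(\gamma)^2$, which is absorbed by the error. The properties of $\Gamma$ were proved in Lemma \ref{l:cont}.
\end{proof}

\section{Stability and Classification}\label{s:stab}

\subsection{The Unstable Eigenvalue}

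The slope $k'$ may be exponentially small, so its sign must enter through an exact identity. Ours is \eqref{exact} below, a version of the Evans function relation in \cite[Lemma 2.7]{MS}. We follow the eigenvalue to the edge of the essential spectrum with a far-field ansatz, as in \cite{PS}.

\begin{proof}[Proof of Theorem \ref{t:gen}(iii)]
The essential spectrum is the union of $(-\infty,-b\mu]$ and the spectrum of the limiting stripe. For small $\mu$ and $|k-1|\le c\sqrt\mu$, with $c$ small, the latter lies in $(-\infty,0]$; this is Eckhaus stability \cite{CE,Mielke}. It remains to find the eigenvalues $\lambda=\mu\Lambda$ with $0<\Lambda\le\sup h$. By Lemma \ref{l:lift}, eigenfunctions correspond to solutions $Z\in H^1$ of
\[
\mathcal T_\Lambda Z:=D^2Z+M\big((h_\kappa-4w^2-\Lambda)(1+\Sigma)Z\big)=0 .
\]
The estimates in the proof of Lemma \ref{l:key} give $\mathcal T_\Lambda=L-\Lambda+\OO(\ep)$ as maps $H^1_\omega\to H^{-1}_\omega$, for $|\omega|\le\eta$. Since $L\le0$, any fixed $\Lambda_0>0$ bounds the eigenvalues from above once $\ep$ is small.

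For small $\Lambda$, write $\Lambda=\Lambda(\nu)$ as in Lemma \ref{l:stripes}, with $\nu$ in a small fixed complex disc. Subtracting $R$ times the equation for $e^{-\nu y}Q$, we find
\[
\mathcal T_\Lambda(Re^{-\nu y}Q)=-2\nu R'e^{-\nu y}\ee_2+\OO(\ep)\quad\text{in }H^{-1}_{\eta/2}.
\]
The map $(W,E)\mapsto\mathcal T_\Lambda W+2ER'\ee_2$ on $H^1_{\eta/2}\times\cc$ is close to $\LL$, hence invertible. So there are unique holomorphic $W_\nu$ and $E(\nu)$, real for real $\nu$, such that
\[
Z_\nu=Re^{-\nu y}Q+W_\nu,\qquad\mathcal T_{\Lambda(\nu)}Z_\nu=-2E(\nu)R'\ee_2,\qquad E(\nu)=\nu+\OO(|\nu|^2+\ep).
\]
By Cauchy's estimates, $E'\ge\frac12$ and $|E''|\le C$ on a smaller fixed interval. There $E$ has a single zero $\nu_*=\OO(\ep)$.

By duality, $L\colon H^1_{-\eta/2}\to H^{-1}_{-\eta/2}$ is onto with one-dimensional kernel. The same then holds for $\mathcal T_\Lambda$. For small $\nu>0$ its kernel is spanned by $E(-\nu)Z_\nu-E(\nu)Z_{-\nu}$, which lies in $H^1$ if and only if $E(\nu)=0$. So there is no positive eigenvalue if $\nu_*\le0$, and there is exactly one, the simple eigenvalue $\mu\Lambda(\nu_*)$, if $\nu_*>0$.

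Let $Y$ be the lift of $-\partial_\theta w$, so that $\mathcal T_0Y=0$. By Lemma \ref{l:stripes}(b),
\[
-\frac d{d\theta}w_*(kx-\theta;\kappa)=v_0+\beta\,\partial_\nu v_\nu|_{\nu=0},\qquad\beta=k\kappa'(\theta)=\frac{k'(\theta)}{\ep k}.
\]
By \eqref{decay}, $Y-Z_0-\beta\,\partial_\nu Z_\nu|_{\nu=0}$ lies in $H^1_{\eta/2}$. Since $\Lambda'(0)=0$, its image under $\mathcal T_0$ is $2(E(0)+\beta E'(0))R'\ee_2$. The invertibility above forces
\begin{equation}\label{exact}
E(0)=-\beta E'(0).
\end{equation}
Thus $\nu_*=\beta(1+\OO(\ep))$ has the sign of $k'(\theta)$, and $\mu\Lambda(\nu_*)=4k'(\theta)^2(1+\OO(\ep))$.
\end{proof}

\subsection{All Stable Equilibria}

\begin{proof}[Proof of Theorem \ref{t:gen}(iv)]
Take a sequence $\mu\to0$, admissible profiles $h$, and bounded, spectrally stable equilibria $u$. We omit the index and pass to subsequences freely. It suffices to show that $u$ eventually lies in the uniqueness ball of Lemma \ref{l:key}. By Helly's theorem we may assume that $h$ converges in $L^1_{\rm loc}$.

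\emph{Step 1: bounds.} Let $\zeta=1/\cosh(\ep(x-x_0))$ and $p=\zeta u$. Test the equation with $\zeta^2u$. The commutator terms of order $\ep$ cancel, and $\|p_x\|\le C(\|p+p_{xx}\|+\|p\|)$ in $L^2(dx)$. This gives
\[
\tfrac12\|p+p_{xx}\|^2+\int\zeta^2u^4\le C\ep^2\|p\|^2\le C\ep^{3/2}\Big(\int\zeta^2u^4\Big)^{1/2}.
\]
Hence $\|p+p_{xx}\|^2+\ep^2\|p\|^2\le C\ep^3$. Since $\int((1-\xi^2)^2+\ep^2)^{-1}d\xi\le C/\ep$, Fourier inversion gives $|u(x_0)|\le C\ep$. So $w$ is uniformly bounded, and by the equation so are its first four $x$-derivatives.

Take the lift with $\kappa=\theta=0$ and put $B=A'+\ep JN$. Then
\begin{equation}\label{sys}
A'=B-\ep JN,\qquad B'=-N .
\end{equation}
Here $A$ and $N$ are uniformly bounded, and therefore so is $B$. Direct differentiation gives
\begin{equation}\label{mom}
d\Big(JA\cdot B+\ep\big(|B|^2+hw^2-\tfrac23w^4\big)\Big)=\ep w^2dh .
\end{equation}

\emph{Step 2: limits.} Any sequence of translates of $(A,B)$ has a locally uniform subsequential limit $(A_0,A_0')$. By \eqref{N}, it is a bounded solution of $A_0''+(h_0-|A_0|^2)A_0=0$, where $h_0$ is a translate of $\lim h$ or one of the constants $1,-b$. If $h_0\equiv-b$, the maximum principle gives $A_0=0$. For the untranslated sequence it gives $A_0(-\infty)=0$, so the constant $JA_0\cdot A_0'$ vanishes. By \eqref{mom}, $JA\cdot B\to0$ uniformly on $\rr$. Every limit therefore has the form $A_0=r(y)\mathbf a$, with $r$ real and $\mathbf a$ a unit vector.

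Test spectral stability with translates of $\psi(y)\,\nn\cdot J\mathbf a$, where $\psi\in C_c^\infty$. In the limit,
\[
\mathfrak q(\psi,\psi):=\int\psi'^2-(h_0-r^2)\psi^2\ge0 .
\]
If $h_0(\infty)=1$, this excludes $r\equiv0$. It also excludes a zero $r(y_1)=0$. To see this, cut off $r1_{y>y_1}$ smoothly at scale $n$, obtaining $\psi_n$ with $\mathfrak q(\psi_n,\psi_n)=\OO(1/n)$. By the Cauchy-Schwarz inequality, $\mathfrak q(\psi_n,\psi)\to0$ for each test function $\psi$. For large $n$ this quantity equals $-r'(y_1)\psi(y_1)$, so $r'(y_1)=0$ and $r\equiv0$, a contradiction. By Lemma \ref{l:front}, $|r|$ is the front of $h_0$, or $|r|\equiv1$ if $h_0\equiv1$.

Let $\mathcal U_-$ be any neighborhood of the origin and $\mathcal U_+$ any neighborhood of the circle $\{|A|=1,B=0\}$. We have shown that there is $y_0$ such that, eventually, $(A,B)(y)\in\mathcal U_\pm$ for all $\pm y\ge y_0$.

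\emph{Step 3: exponential convergence.} Choose $T\in\pi\ep\mathbb N$ with $T\to1$, and let $\Phi$ be the time-$T$ map of \eqref{sys} with $h\equiv1$. By averaging, applied also to the variational equation, $\Phi$ converges in $C^1$ near the circle to the time-one map of the Ginzburg-Landau equation.

The stripes $w_*(kx+\vartheta;\kappa)$ form a $\Phi$-invariant cylinder, on which $\Phi(\vartheta,\kappa)=(\vartheta+k\kappa T,\kappa)$. By Lemma \ref{l:stripes}, the cylinder converges in $C^1$ to $\sqrt{1-\kappa^2}\,e^{\vartheta J}(\ee_1,\kappa\ee_2)$. Add transverse coordinates $z^\pm$ along $e^{\vartheta J}(\ee_1,\pm\sqrt2\ee_1)$. For $nT\ge y_0$, the coordinates of $(A,B)(nT)$ satisfy
\begin{align*}
|z^\pm_{n+1}-e^{\pm\sqrt2}z_n^\pm|&\le c_0|z_n|+Ce^{-4\eta nT},\\
|\kappa_{n+1}-\kappa_n|+|\vartheta_{n+1}-\vartheta_n-k_n\kappa_nT|&\le C\big(|z_n|+e^{-4\eta nT}\big),
\end{align*}
where $c_0$ is as small as we wish if $\mathcal U_+$ and $\ep$ are small.

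The sequence $z_n$ is bounded and $4\eta<\sqrt2$. Summing forward for $z^-$ and backward for $z^+$ gives $|z_n|\le Ce^{-4\eta nT}$, with $C$ uniform along the sequence. By the second inequality, $(A,B)$ is then within $Ce^{-4\eta y}$ of a single stripe, with parameters $(\kappa,\theta)$. The same argument at the hyperbolic origin gives $|(A,B)|\le Ce^{-4\eta|y|}$ for $y<0$.

Comparison with the local limit from Step 2, normalized by $r>0$, shows that $\kappa\to0$ and $e^{-\theta J}\ee_1\to\mathbf a$. Now take the lift with these $\kappa$ and $\theta$. The correction $W=A-RP$ and its derivative tend to $0$ locally uniformly and are bounded by $Ce^{-3\eta|y|}$. Hence $W\to0$ in $H^1_\eta$, and Lemma \ref{l:key} gives $u=u(\cdot;\theta)$.
\end{proof}

\section{Discussion}\label{s:disc}

\subsubsection*{The Constant $1/16$}

For nondecreasing $h$, the measure $2R^2dh$ in \eqref{genlaw} is a probability measure. Every monotone admissible profile therefore satisfies $|k-1|\le\mu/16+\OO(\mu^{3/2})$. A single jump gives a point mass and attains this bound for every depth $b$, in agreement with a remark in \cite[\S4]{SW}. Thus $1/16$ is the sharp upper bound among monotone profiles.

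\subsubsection*{Zigzags}

By Theorem \ref{t:gen}(ii), the band contains $\ke$ in its interior unless it is a single point. For the ramps of Theorem \ref{t:main}, the band therefore always reaches below the zigzag boundary. For slow ramps it does so by an exponentially small amount.

\subsubsection*{Slower Ramps}

Theorem \ref{t:gen} covers $\gamma\ge c\sqrt\mu$ for every fixed $c>0$, after decreasing $\eta$. We have proved the sharp law \eqref{law} only for $\gamma\ge\sqrt\mu$. The threshold comes from Lemma \ref{l:cont} and is not optimized. For much slower ramps, we expect the front to develop singularities of its own, closer to the real axis than the pole of the ramp, which would change the exponent. We have not proved this.

\subsubsection*{Nonlinear Stability}

Our stability statements are spectral and one-dimensional. Nonlinear stability of the half-stripes with $k'(\theta)<0$ is not addressed here, and Theorem \ref{t:gen}(iv) does not exclude further unstable equilibria.

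\end{document}
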